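\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}
\usepackage{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Bounds and a Near-Optimal Algorithm for Higher Order City Voronoi Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The city metric measures travel time in the $L_1$ plane equipped with a network of fast axis-parallel roads.
Gemsa, Lee, Liu and Wagner placed the worst-case size of the order-$k$ Voronoi diagram of $n$ sites in this metric between $\Omega(n+kc)$ and $O(k(n-k)+kc)$, where $c$ is the number of network vertices.
We prove that it is $\Theta(k(n-k)+kc)$ for every $1\le k<n$, every $c\ge2$ and every network speed $\nu>1$.
We also construct the diagram in $O((k(n-k)+kc)\log(n+c))$ expected time, one logarithmic factor above its worst-case size.
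This improves the previous bound $O(k^2(n+c)\log(n+c))$ by a factor of at least $k$.
For the farthest-site diagram the time drops from $O(nc\log n\log^2(n+c))$ to $O(nc\log(n+c))$.
A deterministic version costs one more logarithmic factor.
\end{abstract}

\section{Introduction}

Consider a traveler who walks horizontally and vertically at unit speed, and who may step on or off a network of axis-parallel roads anywhere and ride it at speed $\nu>1$.
The least travel time between two points is their distance in the \emph{city metric}.
Given a set $S$ of $n$ sites, the \emph{order-$k$ city Voronoi diagram} $V_k(S)$ groups the points of the plane by their $k$ nearest sites.
The case $k=n-1$ is the \emph{farthest-site} diagram.
We write $c$ for the number of network vertices and put $N=n+c$.

The first-order diagram has size $O(N)$~\cite{AAP} and, following work in~\cite{AAP,GSW}, can be built in $O(N\log N)$ time~\cite{BKC}.
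Higher orders were introduced by Gemsa, Lee, Liu and Wagner~\cite{GLLW}, whose bounds are listed in Table~\ref{tab}.
We know of no later improvement for this metric.
Their bounds leave two gaps.
For $k=n-\sqrt n$ and constant $c$, the worst-case size could be anywhere between $n$ and $n^{3/2}$.
Moreover, their algorithm passes through all orders $1,\dots,k$ and thus spends a factor $k$ more time than the size requires.

More is known in other settings.
The Euclidean diagram has size $O(k(n-k))$~\cite{Lee}, and Chan, Cheng and Zheng~\cite{CCZ} construct it in optimal expected time.
In the $L_1$ metric, Liu, Papadopoulou and Lee~\cite{LPL} obtain the smaller bound $O(\min\{k(n-k),(n-k)^2\})$ and an algorithm with logarithmic cost per site and output feature; see~\cite{BOP} for polygonal metrics.
For geodesic distance in a polygonal domain with $c$ corners, Liu and Lee~\cite{LL} prove the size bound $\Theta(k(n-k)+kc)$, again with an $O(k^2N\log N)$-time algorithm.
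The results on abstract Voronoi diagrams~\cite{BCKLPZ,BKL} assume unbounded bisectors and unit-cost operations on them.
They do not apply here, because a city bisector may be closed and may have $\Omega(c)$ bends.

\begin{table}[t]
\caption{Bounds for city Voronoi diagrams, with $N=n+c$. The new running times are expected; they hold deterministically with $\log^2N$ in place of $\log N$.}\label{tab}
\centering
\begin{tabular}{|l|c|c|}
\hline
 & Gemsa et al.~\cite{GLLW} & This paper\\
\hline
Worst-case size & $\Omega(n+kc)$, $O(k(n-k)+kc)$ & $\Theta(k(n-k)+kc)$\\
Time, order $k$ & $O(k^2N\log N)$ & $O((k(n-k)+kc)\log N)$\\
Time, farthest-site & $O(nc\log n\log^2N)$ & $O(nc\log N)$\\
\hline
\end{tabular}
\end{table}

We close the first gap and reduce the second to a logarithmic factor.
For $k\le n/2$ the term $k(n-k)$ needs no network.
The new phenomenon is that one road segment forces this term for all $k$, so the $L_1$ bound $O((n-k)^2)$ fails as soon as a network is present.
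We also obtain the term $kc$ for every speed, whereas the example in~\cite{GLLW} takes $\nu$ large.

Section~\ref{sec:prelim} recalls needles and shortest path maps.
Section~\ref{sec:complexity} extends the upper bound of~\cite{GLLW} to a connected refinement of the diagram and then proves the matching lower bound (Theorem~\ref{thm:tight}).
Section~\ref{sec:alg} constructs this refinement directly, without passing through lower orders (Theorem~\ref{thm:alg}).
Section~\ref{sec:conclusion} states what remains open.

\section{Preliminaries}\label{sec:prelim}

The network $C$ is a plane straight-line graph with axis-parallel edges and vertex set $V_C$, and $d_C$ is its city metric.
A quickest path consists of finitely many \emph{walks} and \emph{rides}; a ride is a maximal piece of positive length along a single edge.
The size of a diagram counts its vertices, bends, edges and faces.

Let $\Omega$ be an axis-parallel rectangle with $S$ and $C$ in its interior.
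Quickest paths between points of $\Omega$ stay in $\Omega$.
If $x'$ is the point of $\Omega$ nearest to $x$, then $d_C(p,x)=d_C(p,x')+\|x-x'\|_1$ for all $p\in S$.
Outside $\Omega$ the diagram therefore consists of one perpendicular ray for each point at which an edge meets $\partial\Omega$.
From now on we work inside $\Omega$.

To obtain general position, we give the $i$th site $p$ the weight $\eps_p=\eps^i$, with $\eps>0$ infinitesimal, and use $f_p=d_C(p,\cdot)+\eps_p$.
We shall meet finitely many piecewise linear functions, each belonging to one site and carrying its weight.
In the overlay of their subdivisions, no two functions of different sites agree at a vertex, no three agree at a point of an edge or along a segment, and no four agree anywhere.
Indeed, each such event imposes a nontrivial linear equation on the weights.
Every comparison in our algorithms involves $O(1)$ weights and takes constant time.

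Let $R_j(p)$ be the compact set of points $x\in\Omega$ at which fewer than $j$ sites $q$ satisfy $f_q(x)<f_p(x)$.
By the triangle inequality,
\begin{equation}\label{eq:mono}
f_p-f_q\ \text{ is nondecreasing along every quickest path from }p.
\end{equation}
Hence each of the sets $R_j(p)$, $\{f_p\le f_q\}$ and $\{f_p<f_q\}$ contains all quickest paths from $p$ to its points, and is connected.

\paragraph{\textbf{Needles.}}
For a point $v$, let $P(v)$ consist of the first point of $C$ on each of the four open axis-parallel rays from $v$, where such a point exists.
The \emph{activation points} of a site $p$ form the set
$A(p)=\{p\}\cup P(p)\cup V_C\cup\bigcup_{v\in V_C}P(v)$.
A \emph{needle} with root $z$ is a segment $zz'$, where either $z'=z$, or $z$ lies on an edge of $C$ with endpoint $z'$.
We identify it with the function
\[
\eta(x)=\min_{y\in zz'}\bigl(\|z-y\|_1/\nu+\|y-x\|_1\bigr).
\]
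This function is linear on each of at most six quadrants and half-strips, cut out by the axis-parallel lines through $z$ and $z'$.
Its gradients are among the twelve vectors $(\pm1,\pm1)$, $(\pm1/\nu,\pm1)$, $(\pm1,\pm1/\nu)$.
The next lemma goes back to~\cite{AAP,BKC}; we prove the form we need.

\begin{lemma}\label{lem:path}
For every site $p$ and point $x$, some quickest path from $p$ to $x$ starts all of its rides in $A(p)$.
\end{lemma}
\begin{proof}
It suffices to arrange this for the last ride, and then to treat the path to the start of that ride by induction on the distance from $p$.
Suppose the last ride goes rightwards along a horizontal edge $e$ from $z\notin A(p)$ to $y$.
Then $z$ is interior to $e$ and is reached by a walk.
This walk is vertical, since otherwise moving $z$ along $e$ would save time.
Let $z'$ be the last point of $C\cup\{p\}$ on the walk before $z$.
As $z\notin A(p)$, the point $z'$ is interior to a horizontal edge $e'$.

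Slide the segment $z'z$ to the right, riding $e'$ instead of $e$; the travel time does not change.
If the segment meets a vertex of $C$ before it reaches $y$, the ride on $e$ now starts in $A(p)$.
Otherwise the last ride now lies on $e'$, and its starting time has decreased by at least the vertical distance between two horizontal edges.
The latter can happen only finitely often. \qed
\end{proof}

Thus $d_C(p,\cdot)$ is the minimum of the functions $d_C(p,z)+\eta$, over all needles $\eta$ with a root $z\in A(p)$.

\paragraph{\textbf{Shortest Path Map.}}
Let $C'\subseteq C$ be a network with $m$ edges.
We use the following result of~\cite{AAP,BKC}: the plane has a subdivision of size $O(m+1)$, computable in $O((m+1)\log(m+2))$ time, on each region of which $h=d_{C'}(p,\cdot)$ is a needle plus a constant.

From it we obtain the maximal faces on which $h$ is linear.
We cut each face with $|\partial h/\partial y|=1$ into trapezoids by vertical segments through its vertices, and each other face by horizontal segments.
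All endpoints of cuts become vertices.
The result is the \emph{map} of $h$ in $\Omega$, and the same size and time bounds hold for it.
Its edges have $O(1)$ directions, so its vertices have bounded degree.
In each trapezoid, $h$ grows at rate $1$ in an \emph{ascent direction} parallel to the cuts.
The \emph{base} is the side through which this direction enters the trapezoid.

Call a directed segment \emph{tight} if $h$ grows along it at rate $1$, or if it lies on $C$ and $h$ grows along it at rate $1/\nu$.
Along a tight segment, $h-f_q$ is nondecreasing for every site $q$.

\begin{lemma}\label{lem:base}
The base of every trapezoid is tight in one of its two directions.
\end{lemma}
\begin{proof}
Say the ascent direction is upward.
The base is not on $\partial\Omega$, because $h$ decreases upward near the bottom of $\Omega$.
The face below the base has a different gradient, and the base is not vertical.
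By continuity, $\partial h/\partial y<1$ in that face.

At an interior point $x$ of the base, take a shifted needle $\eta\ge h$ with $\eta(x)=h(x)$.
Its vertical slope is at least $1$ above $x$ and less than $1$ below $x$.
So $x$ lies on a horizontal line through an end of the needle.
There are finitely many such lines, and hence the base is horizontal.
At all but finitely many of its points, $h$ and the touching needle have the same horizontal slope.
This slope is $\pm1$, unless the point lies on the segment of the needle, where it is $\pm1/\nu$. \qed
\end{proof}

\section{Complexity}\label{sec:complexity}

Let $E_j$ be the union of the edges of $V_j(S)$, that is, the set where the $j$th and $(j+1)$st smallest values $f_p$ agree.
Put $E_0=\emptyset$ and $u_j=|E_j\cap\partial\Omega|$.
Let $t_i$ count the points at which three sites tie and exactly $i$ sites are nearer; thus $t_i=0$ unless $0\le i\le n-3$.
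We write $\chi$ for the Euler characteristic, which is additive on indicator functions of compact polygonal sets.

\subsection{Mixed Vertices}\label{sub:mixed}

Fix $k$, and let $\lambda(x)$ be the $k$th smallest of the values $f_p(x)$, so that $R_k(p)=\{f_p\le\lambda\}$.
For each site $p$, choose a network $C_p\subseteq C$ that contains every edge meeting $A(p)\cap R_k(p)$.
Let $h_p=d_{C_p}(p,\cdot)+\eps_p$, let $\M_p$ be its map, and let $M$ be $n$ plus the total number of edges of the networks $C_p$.
The maps have total size $O(M)$.

Clearly $h_p\ge f_p$.
By Lemma~\ref{lem:path} and~\eqref{eq:mono}, equality holds on $R_k(p)$.
Replacing every $f_p$ by $h_p$ therefore changes neither $\lambda$ nor the values that are at most $\lambda$.
Also, for $j\le k$,
\begin{equation}\label{eq:R}
x\in R_j(p)\iff \#\{q\ne p: f_q(x)<h_p(x)\}<j .
\end{equation}

The \emph{refined level} is the plane graph
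\[
\Gamma=E_{k-1}\cup E_k\cup\bigcup_{p\in S}\{x:\ x\text{ lies on an edge of }\M_p\text{ and }h_p(x)=\lambda(x)\}.
\]
It contains $\partial\Omega$ and has bounded degree.
Each of its vertices is a vertex of a map, a point where three sites attain $\lambda$, or a \emph{mixed vertex}.
Adapting the term from~\cite{GLLW}, we mean by this a point where two sites attain $\lambda$ and which lies on an edge of the map of one of them.
The diagram $V_k(S)$ may be disconnected, but its refinement is not.

\begin{lemma}\label{lem:conn}
$\Gamma$ is connected.
\end{lemma}
\begin{proof}
A bounded face of $\Gamma$ is a component of the set of points, interior to a trapezoid of some $\M_p$, at which $p$ alone attains $\lambda$.
These are the points at which both $\#\{q\ne p:f_q<h_p\}$ and $\#\{q\neq p:f_q\le h_p\}$ equal $k-1$.
Both numbers are nondecreasing in the ascent direction.
So the face meets every line of that direction in an interval, and it has no hole.
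Since $\partial\Omega\subseteq\Gamma\subseteq\Omega$, the graph is connected. \qed
\end{proof}

\begin{lemma}\label{lem:mixed}
The number of mixed vertices is at most
\[
O(M)+\sum_{j\in\{k-1,k\}}\Bigl(u_j-2\sum_{p\in S}\chi(R_j(p))\Bigr).
\]
\end{lemma}
\begin{proof}
There are $u_{k-1}+u_k$ mixed vertices on $\partial\Omega$.
Any other one lies on an inner edge $e$ of some $\M_p$, at a point where $h_p-h_q$ changes sign along $e$ and $k-2$ or $k-1$ sites are nearer.
It is thus an endpoint of a component of $e\cap R$, where $R=R_j(p)$ and $j\in\{k-1,k\}$.
The number of these components is $\chi(e\cap R)$.

Let $\tau$ be a closed trapezoid of $\M_p$.
By~\eqref{eq:R} and Lemma~\ref{lem:base}, $R$ meets the base of $\tau$ in an interval or not at all.
By~\eqref{eq:R} again, every point of $\tau\cap R$ is joined to the base by a segment in $R$.
Hence $\chi(\tau\cap R)\le1$.

Summing over the closed trapezoids, the closed inner edges and the inner vertices of $\M_p$, we have
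$1_\Omega=\sum_\tau1_\tau-\sum_e1_e+\sum_v1_v$.
Multiply by $1_R$ and apply $\chi$.
This gives $\sum_e\chi(e\cap R)\le|\M_p|-\chi(R)$, where $|\M_p|$ is the size of the map.
Now sum over $p$ and $j$. \qed
\end{proof}

\subsection{Upper Bound}\label{sub:upper}

We next count Voronoi vertices in a way that allows closed bisectors.
The argument combines an Euler relation, in the tradition of~\cite{Lee,BCKLPZ}, with the sampling technique of Clarkson and Shor~\cite{CS}.

\begin{lemma}\label{lem:euler}
For $1\le j<n$ we have $\ 2\sum_{p}\chi(R_j(p))=2j+u_j+t_{j-1}-t_{j-2}$.
\end{lemma}
\begin{proof}
A point off $E_j$ lies in $j$ of the sets $R_j(p)$.
A point of $E_j$ lies in $j+1$ of them, except that the points counted by $t_{j-1}$ lie in $j+2$.
Hence $\sum_p\chi(R_j(p))=j+\chi(E_j)+t_{j-1}$.
The graph $E_j$ has $u_j$ vertices of degree one and $t_{j-1}+t_{j-2}$ of degree three, and all others have degree two.
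So $\chi(E_j)=(u_j-t_{j-1}-t_{j-2})/2$. \qed
\end{proof}

\begin{lemma}\label{lem:far}
The farthest-site diagram of any $n$ sites has at most $4n$ vertices of degree three.
\end{lemma}
\begin{proof}
Let $n\ge3$.
The sets $\{f_p<f_q\}$ and $\{f_q<f_p\}$ are disjoint and connected in $\Omega$.
The cyclic sequence of farthest sites along $\partial\Omega$ therefore has no subsequence $p,q,p,q$.
The Davenport--Schinzel bound gives $u_{n-1}\le2n-2$.

We claim that $R=R_{n-1}(p)$ has at most one hole.
Write $R=\bigcup_{q\ne p}D_q$ with $D_q=\{f_p\le f_q\}$, and let $x,y\in\Omega\setminus R$.
Split a closed polygonal curve in $R$ into arcs that each lie in one $D_q$, and join the splitting points to $p$ by quickest paths.
By~\eqref{eq:mono}, this writes the curve as a sum of closed curves that each lie in one $D_q$.
Since $\Omega\setminus D_q$ is connected and contains $x$ and $y$, each of these curves winds equally often around $x$ and $y$.
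So $R$ does not separate $x$ from $y$ in the plane, which proves the claim.

Thus $\chi(R_{n-1}(p))\ge0$, and Lemma~\ref{lem:euler} yields $t_{n-3}\le2(n-1)+u_{n-1}\le4n$. \qed
\end{proof}

\begin{lemma}\label{lem:vertices}
For $1\le j<n$ we have $u_j+t_{j-1}+t_{j-2}=O(j(n-j))$.
\end{lemma}
\begin{proof}
Each $R_j(p)$ is connected, so $\chi(R_j(p))\le1$.
Lemma~\ref{lem:euler} gives
\begin{equation}\label{eq:rec}
u_j+t_{j-1}-t_{j-2}\le2(n-j).
\end{equation}
It therefore suffices to bound $t_{j-1}$ and $t_{j-2}$.
Summing~\eqref{eq:rec} shows $t_{j-1}\le2jn$, which settles the case $j\le n/2$.

For larger $j$, put $s_i=t_{n-3-i}$, the number of triple ties with exactly $i$ farther sites.
It is enough to show that $s_i=O((i+1)n)$ for $0\le i\le n-3$.
Pick each site independently with probability $\pi=1/(2i+2)$.
A tie with at most $2i$ farther sites is a vertex of the farthest-site diagram of the sample with probability at least $\pi^3(1-\pi)^{2i}\ge\pi^3/3$.
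By Lemma~\ref{lem:far}, $s_0+\dots+s_{2i}\le12n/\pi^2$.
By~\eqref{eq:rec}, $s_l\le s_{l+1}+2(l+2)$ for all $l\ge 0$.
Hence $s_i\le s_l+O((i+1)^2)$ for $i\le l\le2i$.
Averaging over these $i+1$ values of $l$ proves the bound. \qed
\end{proof}

\begin{theorem}\label{thm:level}
$\Gamma$ has size $O(M+k(n-k))$.
If every $C_p$ is as small as allowed, then $M=O(n+kc)$.
In particular, $V_k(S)$ has size $O(k(n-k)+kc)$, as stated in~\cite{GLLW}.
\end{theorem}
\begin{proof}
Lemma~\ref{lem:euler} gives $-2\sum_p\chi(R_j(p))\le t_{j-2}$.
Note that $(k-1)(n-k+1)\le2k(n-k)$.
By Lemmas~\ref{lem:mixed} and~\ref{lem:vertices}, there are $O(M+k(n-k))$ mixed vertices.
The other vertices are $O(M)$ map vertices and $t_{k-1}+t_{k-2}+t_{k-3}$ triple ties.

Each of the $O(c)$ activation points shared by all sites lies in exactly $k$ of the sets $R_k(p)$.
Each site has at most five further activation points, and every point lies on at most four edges.
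This bounds $M$.
Finally, $n\le2k(n-k)$. \qed
\end{proof}

\subsection{Lower Bound}\label{sub:lower}

The idea is to make the distances to $m$ sites behave like distances to the integers $1,\dots,m$ on a line, \emph{with their order reversed}.

Let $\sigma=1-1/\nu$, $\mu=\lfloor c/2\rfloor$ and $L=(2m+4)/\sigma$.
The network lies on the $x$-axis and consists of the segments $[0,L]$ and $[L+2l-1,L+2l]$ for $1\le l<\mu$.
If $c$ is odd, we subdivide one of them.
Let $\psi(X)$ be $\sigma$ times the length of the network to the left of $X$, and let $K=\max\psi$.
For $x\le X$ and $y,Y\ge0$,
\begin{equation}\label{eq:line}
d_C\bigl((x,y),(X,Y)\bigr)=X-x+\min\{\,|Y-y|,\ Y+y-\psi(X)+\psi(x)\,\}.
\end{equation}
Indeed, a path that avoids the axis takes at least the $L_1$ distance.
A path that touches the axis spends time at least $Y+y$ moving vertically, and saves at most $\psi(X)-\psi(x)$ moving horizontally.
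Both bounds are attained.

Define sites $a_i$ and query points $z(X,s)$ by
\[
a_i=\Bigl(\frac{2i}{\sigma},\ K-i+\frac{2i}{\sigma}\Bigr),\qquad
z(X,s)=\Bigl(X,\ \frac{\psi(X)}2-s\Bigr),
\]
for $1\le i\le m$, $X\ge L-1$ and $0\le s\le m+1$.
Every query point lies above the axis, and below and to the right of every $a_i$.
Since $\psi(2i/\sigma)=2i$, equation~\eqref{eq:line} becomes
\begin{equation}\label{eq:rev}
d_C(a_i,z(X,s))=X+K-\psi(X)/2-|s-i| .
\end{equation}
The features counted below all persist when the infinitesimal weights are added.

\begin{lemma}\label{lem:bends}
There are $n$ sites for which the edges of $V_k(S)$ have at least $k(2\mu-1)$ bends.
\end{lemma}
\begin{proof}
Take $m=n$.
For $1\le i\le k$, let $s=i+(n-k)/2$.
By~\eqref{eq:rev}, the sites $a_i$ and $a_{i+n-k}$ tie at $z(X,s)$.
The $n-k-1$ sites with indices between them are farther, and the other $k-1$ sites are nearer.
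So the curve $X\mapsto z(X,s)$ runs along an edge of $V_k(S)$.
These $k$ curves are disjoint, and each bends above each of the $2\mu-1$ segment endpoints with $X\ge L$. \qed
\end{proof}

\begin{lemma}\label{lem:regions}
There are $n$ sites for which $V_k(S)$ has at least $k(n-k)/2$ regions, even if $c=2$.
\end{lemma}
\begin{proof}
Let $\kappa=\min\{k,n-k\}$ and $m=n-\kappa+1$, and fix $X_0$ to the right of the network.
For $X\ge X_0$ we have $z(X,s)=(X,K/2-s)$.
If $k>n/2$, use the sites $a_i$ defined above.
If $k\le n/2$, use $a_i=(X_0,K/2-i)$ instead.
In both cases
\[
d_C(a_i,z(X,s))=X+\alpha\pm|s-i|
\]
for a constant $\alpha$, with the minus sign if $k>n/2$ and the plus sign otherwise.
Add the sites $b_l=(D+l,K)$ for $1\le l<\kappa$, where $D$ is large.
For $X_0\le X\le D$, their distances from $z(X,s)$ are $D+l-X+K/2+s$.

Let $I\subseteq\{1,\dots,m\}$ consist of $r$ consecutive indices, $1\le r\le\kappa$, and let $s$ be its midpoint.
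The threshold $T(X)=X+\alpha\pm r/2$ strictly separates the distances to the sites $a_i$ with $i\in I$ from the distances to the other $a_i$.
If $D$ is large enough, all distances to the $b_l$ exceed $T(X)$ at $X=X_0$ and are below it at $X=D$.
They cross the threshold one at a time.
So for some $X$, exactly $\kappa-r$ of them lie on the same side as those indexed by $I$, and none equals $T(X)$.
At this point, the $\kappa$ farthest sites (if $k>n/2$) or the $\kappa$ nearest sites (if $k\le n/2$) include $a_i$ exactly for $i\in I$.
Different sets $I$ thus give different regions.
Their number is $\sum_{r=1}^{\kappa}(m-r+1)\ge\kappa m/2\ge k(n-k)/2$. \qed
\end{proof}

Together with Theorem~\ref{thm:level}, the two lemmas give our first main result.

\begin{theorem}\label{thm:tight}
For all $1\le k<n$, $c\ge2$ and $\nu>1$, the maximum size of $V_k(S)$ is $\Theta(k(n-k)+kc)$, with absolute constants.
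The lower bound holds even for networks contained in one line.
\end{theorem}

\section{Algorithms}\label{sec:alg}

The algorithm first finds suitable networks $C_p$ and then traces $\Gamma$.
We use a real RAM that also supports the standard integer operations on words of $\Theta(\log N)$ bits.
The output is a planar subdivision in which every edge is labeled with the two sites that are exchanged across it.

\subsection{The $k$ Nearest Sites of the Activation Points}\label{sub:knn}

The set $U=\bigcup_pA(p)$ has $O(N)$ points and is found by plane sweep in $O(N\log N)$ time.
For every needle $\eta$ with a root $z\in U$ and every $v\in U$, consider an arc from $z$ to $v$ of length $\eta(v)$.
Each arc represents an actual path.
By Lemma~\ref{lem:path}, the distance from a site $p$ to $v$ along these arcs is therefore $d_C(p,v)$.
There are quadratically many arcs, so we represent them implicitly.
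Our representation is a blocked version of the range-tree graph of Clarkson, Kapoor and Vaidya~\cite{CKV}.

\paragraph{Bundles and blocks.}
Each linear piece of a needle gives a \emph{bundle} of arcs from its root to all points of $U$ in a quadrant or half-strip.
The arc to $v$ has length $\beta+\phi(v)$, where $\beta$ is the \emph{offset} of the bundle and $\phi(v)=\langle g,v\rangle$ for the gradient $g$ of the piece.
The \emph{type} of a bundle consists of $g$ and an axis direction in which its range is unbounded.
There are $O(1)$ types, and we treat each one separately.

Suppose the ranges are unbounded upward.
Build a balanced tree on the $x$-order of $U$, and store at each node the list of its points in $y$-order.
The heads of a bundle form $O(\log N)$ suffixes of these lists.
With fractional cascading, all these suffixes are found in $O(N\log N)$ total time.

Cut each list into \emph{blocks} of $b$ consecutive entries, the last block possibly being shorter.
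For every block $B$ that is not first in its list, create a \emph{relay} vertex $r$, and define $\phi(r)$ as the minimum of $\phi$ over $B$ and the rest of the list.
Append $r$ as an extra entry to the preceding block.
Give $r$ a bundle with offset $-\phi(r)$, whose heads are all entries of $B$, including the relay appended to $B$, if any.
Finally, replace each list suffix in an original bundle by its part in the block where it starts, again including the appended relay, if any.

Call the resulting graph $G$.
Its arc lengths are nonnegative by the choice of $\phi(r)$.
Lengths telescope along chains of relays, so distances between points of $U$ are unchanged.
Every vertex is an entry of $O(\log N)$ blocks and has $O(1)$ bundles, each consisting of $O(\log N)$ block suffixes.
For $b=\lceil\log N\rceil$, the graph $G$ has $O(N)$ vertices.

\paragraph{Bounded searches.}
Suppose that every vertex $w$ of $G$ has a bound $\theta(w)\in\R\cup\{\infty\}$.
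A \emph{$\theta$-search} from a set of sites is Dijkstra's algorithm, started with key $\eps_p$ at each of these sites $p$, except that a tentative distance to $w$ is discarded if it exceeds $\theta(w)$.

\begin{lemma}\label{lem:search}
Let $b=\lceil\log N\rceil$.
After $O(N\log N)$ preprocessing time for $\theta$, any $\theta$-search that settles $m$ vertices, including its sources, takes $O(m\log N)$ time.
\end{lemma}
\begin{proof}
When a vertex is settled at distance $\delta$, a bundle of it with offset $\beta$ makes an \emph{offer} $(i,a)$ to each of its blocks.
Here $a=\delta+\beta$, and $i$ is the first position of the suffix.
The offer proposes the distance $a+\phi(w)$ for each entry $w$ at position $i$ or later.

In each block we keep only the offers that are not dominated by an offer with no larger position and no larger value.
Their values decrease as their positions increase.
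Each is \emph{responsible} for the entries from its own position to just before that of the next one.
Its \emph{candidate} is the entry $w$ of least $\phi(w)$ among those in this range that are unsettled and satisfy $a\le\theta(w)-\phi(w)$.
Whenever we compute a candidate, we insert it into a Fibonacci heap~\cite{FT} with key $a+\phi(w)$, or decrease its key if this value is smaller.
If all candidates are up to date, the heap minimum is the least admissible proposal to an unsettled vertex, as Dijkstra's algorithm requires.

A new offer that is not dominated removes a consecutive run of old offers.
We then recompute two candidates, its own and that of its predecessor.
Settling a vertex $w$ requires one recomputation in each block of which $w$ is an entry.
We store the occupied positions of a block as a bit vector, so neighboring offers are found in constant time.
Removals are charged to insertions.

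It remains to find a candidate in constant time.
Represent a set of entries of a block by a bit vector indexed in $\phi$-order; it fits in $O(1)$ words.
We maintain this vector for the unsettled entries.
We precompute it for every prefix in position order, and for every suffix in the order of the \emph{slacks} $\theta(w)-\phi(w)$.
The candidate is the lowest set bit of a Boolean combination of four such vectors, once the rank of $a$ among the slacks of the block is known.

For this rank, we sort all slacks of each type in advance and replace them by their integer ranks.
All offers of one bundle have the same $a$, so one binary search gives its global rank.
By~\cite{PT}, a set of $O(\log N)$ one-word integers supports insertions and rank queries in constant time.
One such structure per block converts the global rank to the local one.

The sorted orders of the blocks are obtained by distributing the globally sorted orders, so preprocessing takes $O(N\log N)$ time.
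A settled vertex costs $O(1)$ binary searches, one deletion from the heap, and $O(\log N)$ operations of constant amortized time.
Every vertex that enters the heap is eventually settled.
After the search we undo all changes within the same time bound. \qed
\end{proof}

The next proof uses random samples to bound the searches, in the spirit of~\cite{CS,HP}.
Its deterministic part is the multi-label Dijkstra algorithm described by Har-Peled~\cite{HP}.

\begin{lemma}\label{lem:knn}
The $k$ nearest sites of all points of $U$ can be found in $O(kN\log N)$ expected time, or in $O(kN\log^2N)$ deterministic time.
\end{lemma}
\begin{proof}
Distances from sites include the weights, so different sites never tie at a vertex.
We ignore unreachable relays.
Assign each site independently and uniformly to one of $2k$ groups.
Search from each group with $\theta\equiv\infty$; this takes $O(kN\log N)$ time in total.
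Now let $\theta(w)$ be the $k$th smallest of the $2k$ group distances at $w$, where an empty group has distance $\infty$.
Then run a $\theta$-search from each site separately.

Each group distance satisfies the triangle inequality, and hence $\theta(v)\le\theta(w)+d_G(w,v)$.
If the distance from $p$ to $v$ is at most $\theta(v)$, the corresponding inequality therefore holds at every vertex of a shortest path from $p$ to $v$.
So the search from $p$ settles exactly those vertices $v$ whose distance is at most $\theta(v)$, and it finds their true distances.
At least $k$ sites settle each vertex, and selection among them gives the $k$ nearest.

To count the sites that settle $v$, list all sites by distance and stop when $k$ different groups have appeared.
Until then, each site belongs to a new group with probability at least $1/2$.
The expected count is thus at most $2k$, and Lemma~\ref{lem:search} gives the time bound.

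For the deterministic bound, take $b=1$.
Then $G$ has $O(N\log N)$ vertices and arcs, and we store it explicitly.
Run Dijkstra's algorithm from all sites with one heap, and let each vertex accept and forward only the first $k$ different sites that reach it.
This is correct, because a site that is among the $k$ nearest at $v$ is so along its whole shortest path to $v$.
Each arc is used at most $k$ times, at cost $O(\log N)$ each. \qed
\end{proof}

\subsection{Tracing the Refined Level}\label{sub:trace}

Following a level by ray shooting is a classical method; see, for example,~\cite{AM}.
It is fast here because only a constant number of directions occur.
We use the result of Chan and Tsakalidis~\cite{CT} on a dynamic set of $m$ horizontal segments with polynomially bounded integer coordinates.
On the word RAM, such a set supports vertical ray shooting in $O(\log m/\log\log m)$ expected time and updates in $O(\log^{1/2+\gamma}m)$ amortized time, for any fixed $\gamma>0$.

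\begin{lemma}\label{lem:ray}
Consider $m$ trapezoids or triangles in $\R^3$ whose sides have directions from a given set of constant size.
After $O(m\log m)$ expected preprocessing time, the following query takes $O(\log m)$ expected time: given an open ray with a direction from this set, find the first polygon it hits among those not parallel to it.
The same holds deterministically with $\log^2m$ in place of $\log m$.
\end{lemma}
\begin{proof}
A trapezoid is the union of a parallelogram and a triangle.
A triangle is the union of the three parallelograms spanned by one corner and the three side midpoints, since at most one barycentric coordinate of a point exceeds $1/2$.
No new side directions arise.
We treat each pair of side directions and each transversal ray direction separately.
After an affine map, we are shooting vertical rays at horizontal axis-parallel rectangles.
We replace coordinates by ranks, at the cost of three binary searches per query.

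Sweep along the first axis, and maintain the cross-sections of the rectangles in the structure of~\cite{CT} with $\gamma=1/4$.
(Dummy segments keep its size at $\Theta(m)$.)
The sweep performs $O(m)$ updates and thus $O(m\log^{3/4}m)$ writes to memory.
We make the memory persistent in the standard way~\cite{Dietz}.
For each address, found by hashing, we store its successive values in a static predecessor structure keyed by update number~\cite{Willard}.
These structures take linear expected time to build, and they let us read any past memory state in $O(\log\log m)$ time per access.
A query is run on the state that belongs to its first coordinate, and so takes $O(\log m)$ expected time.

For the deterministic bounds, use a segment tree on the first axis with a planar point location structure~\cite{ST} at each node. \qed
\end{proof}

\paragraph{Algorithm.}
\begin{enumerate}
\item If $k>n/2$, let $C_p=C$ for all $p$.
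Otherwise apply Lemma~\ref{lem:knn}, and let $C_p$ consist of the edges that meet $A(p)\cap R_k(p)$.
\item Compute every map $\M_p$ and a point location structure for it.
Lift its trapezoids to the graph of $h_p$, and preprocess all lifted trapezoids together by Lemma~\ref{lem:ray}.
\item Evaluate all $h_p$ at a corner of $\Omega$, select the $k$th smallest value, and traverse $\Gamma$ from this corner.
\item Keep the edges that belong to $E_k$, and attach the rays outside $\Omega$.
\end{enumerate}

\begin{lemma}\label{lem:trace}
The traversal in Step~3 takes $O(\log N)$ expected time per edge of $\Gamma$, or $O(\log^2N)$ deterministic time per edge.
\end{lemma}
\begin{proof}
With each discovered vertex $v$ we store the at most three sites with $h_p(v)=\lambda(v)$, and the number $i$ of sites with a smaller value.
Near $v$, the function $\lambda$ is the $(k-i)$th smallest of these at most three functions.
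Point location in their maps gives the $O(1)$ cells around $v$.
From these we obtain the edges of $\Gamma$ at $v$.
For each edge we also learn the one or two \emph{supporting} sites that attain $\lambda$ along it, the number of sites below it, and whether it belongs to $E_k$.

Lifted to the graph of $\lambda$, an edge follows a lifted map edge or the intersection of two planes with gradients among the twelve.
So it has one of $O(1)$ directions.
It ends as soon as it leaves its current cell in the map of a supporting site, or meets the graph of another function $h_q$.
The first event is computed in constant time.
For the second we shoot a ray.
Just before the first contact with the graph of $h_q$, the ray is strictly above or below a trapezoid of that graph which contains the contact point.
This trapezoid is not parallel to the ray, so Lemma~\ref{lem:ray} finds the contact.
Trapezoids of supporting sites do not interfere, since those that the ray touches before leaving its cells are parallel to it.

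By general position the two events do not coincide, and at most one new site is met.
We add that site to the tied sites, and decrease the number of sites below by one if its graph was below the edge.
This gives the record of the other endpoint.
Visited vertices are kept in a balanced search tree.
By Lemma~\ref{lem:conn}, the traversal reaches all of $\Gamma$.
The time bounds follow from $\log M=O(\log N)$. \qed
\end{proof}

\begin{theorem}\label{thm:alg}
For every $1\le k<n$, the diagram $V_k(S)$ can be constructed in
\[
O\bigl((k(n-k)+kc)\log(n+c)\bigr)
\]
expected time, and in $O((k(n-k)+kc)\log^2(n+c))$ deterministic time.
\end{theorem}
\begin{proof}
Let $F=k(n-k)+kc$.
If $k\le n/2$, then $kN=O(F)$.
Step~1 then takes $O(F\log N)$ expected time by Lemma~\ref{lem:knn}, and $M=O(F)$ by Theorem~\ref{thm:level}.
If $k>n/2$, then $M=O(n+nc)=O(F)$ directly.
Step~2 takes $O(M\log N)$ expected time.
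By Theorem~\ref{thm:level}, $\Gamma$ has size $O(F)$.
So Step~3 takes $O(F\log N)$ expected time by Lemma~\ref{lem:trace}, and Step~4 takes $O(F)$ time.
The deterministic versions of the lemmas give the second bound. \qed
\end{proof}

\begin{corollary}
For $c\ge2$, the farthest-site city Voronoi diagram can be constructed in $O(nc\log(n+c))$ expected time, and in $O(nc\log^2(n+c))$ deterministic time.
\end{corollary}

\section{Conclusion}\label{sec:conclusion}

The worst-case size of the order-$k$ city Voronoi diagram is now determined, up to a constant factor, for every order, network size and speed.
A single road already produces $\Omega(k(n-k))$ regions, and each further road can add a bend to each of $k$ edges.

Our expected construction time exceeds the worst-case size by one logarithmic factor.
We have not proved the bound $O(k(n-k)+kc+N\log N)$, which would be the analogue of the optimal Euclidean result~\cite{CCZ}.
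To reach it by our method, one would need constant amortized time in both phases: per pair of a site and a nearby activation point in the first, and per traced edge in the second.

\end{document}
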